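\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{facts}[theorem]{Facts}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Arbitrary HNN Extensions]{Centers and Central Sequences of Arbitrary HNN Extensions of von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The center, the flow of weights and the central sequences of an arbitrary HNN extension (or amalgamated free product) of $\sigma$-finite von Neumann algebras are determined off its relatively amenable summand. Criteria for that summand to vanish are given, together with examples showing that it must be excluded.
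\end{abstract}
\maketitle

\section{Introduction}

Let $N\supseteq D$ be von Neumann algebras and $\theta:D\to N$ a normal unital embedding, with faithful normal conditional expectations $E^N_D$ and $E^N_{\theta(D)}$. From these data Ueda \cite{U05} constructed the reduced HNN extension $M=N\bigstar_D\theta$. It is generated by $N$ and a unitary $u$ with $u\theta(d)u^*=d$. His main structural result \cite[Theorem 5.2, Corollary 5.3]{U05} gives
\begin{equation}\label{Ueda}
\begin{aligned}
\cZ(M)&=\{x\in D\cap N':\theta(x)=x\},\\
M'\cap M^\omega&=\{x\in D^\omega\cap N':\theta^\omega(x)=x\},\\
\cZ(\wt M)&=\{x\in\wt D\cap\wt N':\wt\theta(x)=x\},
\end{aligned}
\end{equation}
where tildes denote continuous cores. It assumes that the centralizers of suitable states contain unitaries whose non-zero powers are killed by the expectations.

That assumption was weakened in \cite{U08}, where $M\otimes M_2(\mathbf C)$ was also identified with an amalgamated free product $A=A_1\bigstar_BA_2$. For $B=\mathbf C$ the corresponding questions were settled in \cite{U11}, and partial answers for other $B$ are in \cite{U13,G26}. The most general results we know are due to Houdayer and Isono \cite[Theorems A and C]{HI}. They assume that $A_1\npreceq_{A_1}B$ in Popa's sense and that $B\subseteq A_2$ is \emph{entirely non-trivial}, i.e., the two algebras share no non-zero direct summand. They obtain $\cZ(A)\subseteq B$. They also obtain $\cZ(\wt A)\subseteq\wt B$ if moreover $\wt A_1\npreceq_{\wt A_1}\wt B$, and $A_\omega\subseteq B^\omega$ if moreover $B$ is of type I; certain crossed products are treated too. Without such assumptions there are the spectral gap theorems \cite[Theorem 6.3]{Io}, \cite[Theorem B]{HI}. These locate central sequences only in $A\vee B^\omega$, and so do not determine the center.

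Here we assume nothing about the data. Let $M(1-z)$ be the largest direct summand of $M$ that is amenable relative to $N$. We find a projection $q\in\cZ(D)$, whose central support in $M$ dominates $z$, such that
\[
(M'\cap M^\omega)qz\subseteq D^\omega z,\qquad \cZ(\wt M)qz\subseteq\wt Dz,
\]
and we compute all three invariants of $Mz$ (Theorem \ref{HNN}). The same is done for every amalgamated free product (Theorem \ref{AFP}). We then show that $z=q=1$, so that \eqref{Ueda} holds as it stands, in each of the following cases (Corollary \ref{explicit}):
\begin{itemize}
\item $N$ is a factor and $D\neq N\neq\theta(D)$;
\item the data preserve a faithful normal state, and both inclusions are entirely non-trivial;
\item $N\npreceq_ND$, and $\theta(D)\subseteq N$ is entirely non-trivial.
\end{itemize}
The first two cases allow inclusions of finite index. We also remove the two supplementary hypotheses of \cite{HI} just quoted (Corollary \ref{HIcor}). The group case (see \cite{DTW}) suggests that entire non-triviality alone should imply \eqref{Ueda}. We show that this is false, and that neither $z$ nor $q$ can be omitted. We do not analyze the summand $M(1-z)$, which can be an arbitrary crossed product by $\mathbb Z$, and our condition for its vanishing is only a sufficient one.

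The projection $q$, defined in \S2, plays the r\^ole of the minimal invariant subtree in Bass--Serre theory; compare the Radon--Nikodym core of \cite{TT} for measured graphs. Two criteria for relative amenability are proved in \S3. The main argument is given in \S4 in the presence of a trace, and the trace is removed in \S5. HNN extensions are treated in \S6, and the counterexamples are in \S7.

\section{Preliminaries on Amalgamated Free Products}

The given von Neumann algebras are $\sigma$-finite, $\omega$ is any free ultrafilter on $\mathbb N$, and ultraproducts are Ocneanu's. We write $\langle P,Q\rangle=(JQJ)'$ for the basic construction, and abbreviate ``completely positive'' to c.p.

Let $(A,E)=(A_1,E_1)\bigstar_B(A_2,E_2)$. Then $\wt A=\wt A_1\bigstar_{\wt B}\wt A_2$ by \cite[Theorem 5.1]{U99}. Put $i'=3-i$, $a^\circ=a-E(a)$ and $A_i^\circ=\mathrm{Ker}E_i$. Let $A^{ij}_n$ be the span of the reduced words of length $n\geq1$ that begin in $A_i^\circ$ and end in $A_j^\circ$. Its elements are called \emph{homogeneous}, and $A^{ij}:=\sum_nA^{ij}_n$. On $L^2(A)$ let $\ell_n$, $P_i$, $R_i$ be the projections onto the words of length $n$, those beginning in $A_i^\circ$, and those ending in $A_i^\circ$, respectively; thus $\ell_0=e_B$. For $w,w'\in A^{ij}_n$ one has
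\begin{equation}\label{rules}
A^{ij}A^{j'k}\subseteq A^{ik},\qquad (w^*w')^\circ\in A^{jj},\qquad (1-P_j)A^{jj}(1-P_j)=0,
\end{equation}
and hence
\begin{equation}\label{norm}
\|w\xi\|^2=\langle E(w^*w)\xi,\xi\rangle\quad\text{whenever }P_j\xi=0.
\end{equation}
These rules, and in the tracial case their right-hand versions, will be used freely.

\begin{definition}
Let $1-q_i$ be the supremum of the projections $e\in B$ with $eA^{ii}e=0$. A projection $q\in\cZ(B)$ is \emph{convex} if $qa_1a_2\cdots a_nq=qa_1qa_2q\cdots qa_nq$ for all reduced words $a_1\cdots a_n$.
\end{definition}

Since $A^{ii}$ is a $B$-bimodule, each such $e$ can be replaced by its central support in $B$. Thus $q_i\in\cZ(B)$.

\begin{lemma}\label{convex}
We have $(1-q_i)A^{ij}q_{j'}=0$, and $q_1q_2$ is convex.
\end{lemma}
\begin{proof}
Suppose $eA^{ii}e=0$ and $w\in eA_n^{ij}q_{j'}$. Put $f=\supp E(w^*w)\leq q_{j'}$. Since $wA^{j'j'}w^*\subseteq eA^{ii}e=0$, two applications of \eqref{norm} give $fA^{j'j'}f=0$. Hence $f=0$ and $w=0$. Now let $q=q_1q_2$, $w\in A^{ij}$ and $w'\in A^{j'k}$. The first assertion gives $qw=qwq_j$ and $w'q=q_{j'}w'q$, so that $qww'q=qwqw'q$.
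\end{proof}

If $\Phi:\langle A,A_i\rangle\to A$ is a c.p.\ $A$-bimodule map, not necessarily normal, then $\Phi(1)$ is central. By rescaling such maps and adding them over orthogonal central projections, one finds a largest projection $z_i$ of the form $\Phi(1)$. It dominates the support of every $\Phi(1)$. The algebra $Az_i$ is the largest summand that is amenable relative to $A_i$.

\begin{definition}
A projection $z\in\cZ(A)$ is \emph{non-elementary} if $zz_1=zz_2=0$.
\end{definition}

We call $A$ \emph{tracial} if it has a faithful normal tracial state $\tau=\tau\circ E$.

\begin{lemma}\label{perm}
Let $z$ be non-elementary and $p\in B$ a projection.
\begin{itemize}
\item[(1)] If $A$ is tracial, then every $pAp$-central positive functional on $p\langle A,A_i\rangle p$ that is normal on $pAp$ vanishes at $pz$.
\item[(2)] If $pA_1p$ and $pA_2p$ generate $pAp$, then $pz$ is non-elementary in $pAp=pA_1p\bigstar_{pBp}pA_2p$.
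\item[(3)] $z$ is non-elementary in $\wt A$, and in $A\bar\otimes Q$ for any factor $Q$.
\end{itemize}
\end{lemma}
\begin{proof}
Relative amenability passes from a corner to its central support \cite[\S3]{HI}. Hence $\Phi(p)z=0$ for every c.p.\ $pAp$-bimodule map $\Phi:p\langle A,A_i\rangle p\to pAp$. This gives (1), by the usual correspondence $\psi(Ta)=\tau(\Phi(T)a)$ of \cite[Theorem 2.1]{OP}, applied where $\psi|_{pAp}$ has bounded density. It gives (2) by compression to $L^2(pAp)$.

Let $\widehat A$ be one of the algebras in (3), and let $\widehat z_i$ be its projections as above. They lie in $\cZ(A)$; for the core this is because they are fixed by the dual action. There is a conditional expectation $\widehat A\to A$, namely a slice map or an invariant mean of the dual action. Since $L^2(\widehat A)=L^2(A)\otimes_{A_i}L^2(\widehat A_i)$, we have $\langle A,A_i\rangle\subseteq\langle\widehat A,\widehat A_i\rangle$. Composing the maps yields $\widehat z_i\leq z_i$.
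\end{proof}

\begin{facts}\label{facts}
Suppose that $A$ is tracial.
\begin{itemize}
\item[(A)] {\rm(\cite[\S\S3, 5]{RX})} $\ell_n$ maps $A$ into $A$ with norm $O(n)$, and $m_r=\sum_nr^n\ell_n$ is unital and c.p.\ for $0<r<1$.
\item[(B)] {\rm(\cite[Theorem 3.5]{MR})} $P_i$ and $R_i$ are bounded on $L^4(A)$.
\item[(C)] {\rm(\cite{IPP}, \cite[Theorem 5.4]{PV})} Let $z\in\cZ(A)$ be a projection. If $\tau(v^*m_{1/2}(v))$ is bounded away from $0$ on the unitaries of $Az$, then $Az\preceq_AA_i$ for some $i$. That is, $(A'\cap\langle A,A_i\rangle)z$ contains a non-zero projection of finite trace.
\end{itemize}
\end{facts}

For a non-elementary $z$ we put
\begin{equation}\label{q}
q:=q_1q_2\supp E(z)\in\cZ(B),\qquad \Xi(x):=\big(xE(z)-E^\omega(xz)\big)qz.
\end{equation}
Note that $qz=q_1q_2z$. Our aim up to \S5 is to establish the following conditions.
\begin{itemize}
\item[(a)] $z(1-q_1)(1-q_2)=0$, and the central support of $q$ in $A$ dominates $z$.
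\item[(b)] $q$ is convex, and $a\mapsto az$ is injective on $qA_1q$ and on $qA_2q$.
\item[(c)] $\Xi(x)=0$ for all $x\in A'\cap A^\omega$.
\end{itemize}

\section{Criteria for Relative Amenability}

In this section and the next, $A$ is tracial and $z$ is non-elementary. The first criterion expresses the amenability of the action on the boundary of a tree; see \cite{Ha} for a $C^*$-algebraic version. The isometries in its proof are analogues of Popescu's Poisson kernels \cite{Po}.

\begin{lemma}\label{boundary}
Let $K$ be a normal $A$-$A$ bimodule. Suppose that $K=K_1\oplus K_2$ as a $B$-$A$ bimodule, with $A_i^\circ K_{i'}\subseteq K_i$ for $i=1,2$. Then $z\zeta=0$ for every $A$-central vector $\zeta\in K$.
\end{lemma}
\begin{proof}
Put $\cL=\bigoplus_iL^2(A)\otimes_{A_i}K$, and let $\iota_i\xi=1\otimes\xi$ in the $i$th summand. Let $\cL_i$ be the closed span of $\iota_iK$ and the $A^{ij}\iota_{j'}K$, $j=1,2$. By freeness,
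\begin{equation}\label{half}
\cL=\cL_1\oplus\cL_2,\qquad A^{ij}\cL_{j'}\subseteq\cL_i\ominus\iota_iK.
\end{equation}
Fix $0<r<1$ and put $s=\sqrt{1-r^2}$. Given $B$-$A$ bimodule isometries $T_i:K_i\to\cL_i$, for instance $\iota_i|_{K_i}$, define
\[
V_i(a\xi)=a(s\,\iota_i\xi+rT_{i'}\xi)\quad(a\in A_i,\ \xi\in K_{i'}),\qquad V_i=\iota_i\ \text{ on }(A_iK_{i'})^\perp.
\]
For $\xi,\eta\in K_{i'}$, both $\langle a\xi,\eta\rangle$ and $\langle aT_{i'}\xi,T_{i'}\eta\rangle$ equal $\langle E(a)\xi,\eta\rangle$. Moreover $A_i\cL_{i'}\perp\iota_iK$. Hence $V_i:K\to\cL$ is an $A_i$-$A$ bimodule isometry. It maps $K_i=[A_i^\circ K_{i'}]\oplus(A_iK_{i'})^\perp$ into $\cL_i$. As $[A_iK_{i'}]=L^2(A_i)\otimes_BK_{i'}$, the map $(T_1,T_2)\mapsto(V_1|_{K_1},V_2|_{K_2})$ is an $r$-contraction in the operator norm. Take its fixed point. Then
\begin{equation}\label{rec}
V_iK_i\subseteq\cL_i,\qquad V_i=s\,\iota_i+rV_{i'}\ \text{ on }K_{i'}.
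\end{equation}

We claim that $V_2^*V_1=r1$. By \eqref{rec} its diagonal entries are $r$, and $V_1K_1\perp V_2K_2$. For $\xi\in K_2$ and $\eta\in K_1$, \eqref{rec} gives
\[
\langle V_1\xi,V_2\eta\rangle=r\langle V_1\xi,V_1\eta\rangle+r\langle V_2\xi,V_2\eta\rangle=0,
\]
which proves the claim. Thus $W_i:=V_{i'}-rV_i$ satisfies $V_i^*W_i=0$. Also $W_iK\subseteq\cL_{i'}+\iota_iK_{i'}$ by \eqref{rec}.

Let $a\in A^{ij}$ be a reduced word. Then $W_i^*aW_j=0$. Indeed, by \eqref{half} for $a$ and $a^*$, only $\langle a\iota_j\xi,\iota_i\eta\rangle$ with $\xi\in K_{j'}$, $\eta\in K_{i'}$ has to be considered. It is zero if $i\neq j$, and it equals $\langle E_{A_i}(a)\xi,\eta\rangle=0$ if $i=j$.

Next, $V_1^*aW_j=V_2^*aW_j=0$, by induction on the length. Namely, $V_i^*$ commutes with the first letter of $a$, whence $V_i^*aW_j=0$; and $V_{i'}^*=W_i^*+rV_i^*$. So $V_1^*aV_{j'}=rV_1^*aV_j$. Removing the letters one at a time from the right, we get
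\[
V_1^*aV_1=r^{2n}a,\quad\text{where $n$ is the number of letters of $a$ in $A_2^\circ$}.
\]
Let $S_r$ be the self-adjoint contraction of $L^2(A)$ given by these multipliers. Then $S_r\to1$ strongly as $r\to1$.

Cutting by central projections, we may assume that $\langle a\zeta,\zeta\rangle=\tau(ah)$ with $h\in\cZ(A)$. Then $\langle aV_1\zeta,V_1\zeta\rangle=\tau(aS_r(h))$, first for words and then by normality for all $a\in A$. The vector $V_i\zeta$ is $A_i$-central, and $\|V_1\zeta-V_2\zeta\|^2=2(1-r)\|\zeta\|^2$. Let $\psi$ be a cluster point, as $r\to1$, of the functionals defined by $V_1\zeta$ on $\langle A,A_1\rangle\oplus\langle A,A_2\rangle$. It is $A_1$- and $A_2$-central, and $\psi|_A=\tau(\,\cdot\,h)$ is normal. By the Cauchy--Schwarz inequality it is $A$-central. Lemma \ref{perm}(1) gives $\tau(zh)=0$.
\end{proof}

The second criterion corresponds to a tree that is a line. Call a projection $f\in A'\cap B$ \emph{quadratic} if for $i=1,2$ there is a $*$-preserving map $\beta:A_i^\circ f\to Bf$ with $(av)^\circ=\beta(a)v$ for all $a,v\in A_i^\circ f$.

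\begin{lemma}\label{line}
The projection $z$ is orthogonal to $(1-q_1)(1-q_2)$ and to every quadratic projection.
\end{lemma}
\begin{proof}
Consider the following property of a projection $p\in\cZ(B)$:
\begin{equation}\label{rank}
wE(w'^*v)=E(ww'^*)v\quad\text{whenever $w,w',v$ lie in the same }pA^{ij}_np.
\end{equation}
The projection $(1-q_1)(1-q_2)$ is a supremum of projections $p\in\cZ(B)$ with $pA^{11}p=pA^{22}p=0$. For these, both sides of \eqref{rank} equal $ww'^*v$.

If $p$ is quadratic and $a,a',v\in A_i^\circ p$, then $(aa')^\circ=\beta(a)a'=a\beta(a')$. Hence
\[
E(aa')v+\beta(a)a'v=(aa')v=a(a'v)=aE(a'v)+\beta(a)a'v.
\]
This is \eqref{rank} for $n=1$. The general case follows by induction, on splitting off the first letters:
\[
awE\big(w'^*E(a'^*a'')v\big)=aE(ww'^*)E(a'^*a'')v=E\big(aE(ww'^*)a'^*\big)a''v.
\]

It remains to show that \eqref{rank} implies $pz=0$. Let $e\in\langle A,B\rangle$ be the projection onto the closure of $pA_n^{ij}p$. It is the unit of the weak closure of the $*$-algebra of finite sums $T=\sum w_ke_Bw_k'^*$ with $w_k,w_k'\in pA^{ij}_np$. By \eqref{rank}, $T=be$ with $b=\sum E(w_kw_k'^*)$. A projection in $\cZ(B)$ that kills $e$ kills each $w_k$ and hence $b$, so $\|b\|=\|T\|$. Thus the canonical trace satisfies $|\Tr(T)|=|\tau(b)|\leq\|T\|$. Kaplansky's theorem gives $\Tr(e)\leq1$.

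It follows that $T_r:=m_r\,pJpJ\in\langle A,B\rangle$ has finite trace. Therefore the positive functional
\[
a\otimes a'^{\,\mathrm{op}}\mapsto\tau(m_r(a)a')=\Tr(T_r\,ae_Ba')\qquad(a,a'\in pAp)
\]
is a coefficient of the bimodule $L^2(p\langle A,B\rangle p)$. So it is implemented by a vector $\xi_r$ in a multiple of this bimodule. We have $\langle a\xi_r,\xi_r\rangle=\tau(a)$, and $\|a\xi_r-\xi_ra\|\to0$ as $r\to1$. In the limit we obtain a $pAp$-central extension of $\tau$ to $p\langle A,B\rangle p\supseteq p\langle A,A_1\rangle p$, and Lemma \ref{perm}(1) applies.
\end{proof}

\section{Central Sequences in the Tracial Case}

Put $\cH=L^2(A^\omega)\subseteq L^2(A)^\omega$. By truncation, a sequence that is bounded in $L^4(A)$ defines a vector in $\cH$. Hence $\ell_n$, $P_i$, $R_i$ act on $\cH$ coordinatewise, by Facts \ref{facts}. This use of \cite{MR} in ultraproducts comes from \cite{HoIo}. We write
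\[
\cH_n=\ell_n\cH,\quad \cH^{ij}=P_iR_j\cH,\quad \cH^{ij}_n=\ell_n\cH^{ij},\quad \cH_{\rm fin}=\bigoplus_{n\geq0}\cH_n,\quad \cT=\bigoplus_{n\geq0}\cH_{2n}.
\]
The first half of the next lemma is a form of Popa's spectral gap argument; cf.\ \cite[\S6]{Io}.

\begin{lemma}\label{tight}
We have $(A'\cap A^\omega)z\subseteq\cH_{\rm fin}$. If $y\in A'\cap A^\omega\cap\cH_{\rm fin}$, and if $u_m\in A$ are contractions with $\|\ell_nu_m\|_2\to0$ for each $n$, then
\[
\|P_i(yu_m)-yP_i(u_m)\|_2\to0,\qquad\|R_i(u_my)-R_i(u_m)y\|_2\to0.
\]
\end{lemma}
\begin{proof}
Multiplication by $A_1$ or $A_2$ changes lengths by at most one. Hence $\cH_{\rm fin}$ and $K=\cH\ominus\cH_{\rm fin}$ are $A$-$A$ subbimodules. On $K$ we have $P_1+P_2=1$, and $P_i$ commutes with the right actions of $A_1$ and $A_2$, thus of $A$. Lemma \ref{boundary} with $K_i=P_iK$ gives the first assertion.

By Facts \ref{facts}(A), $y$ is an $L^4$-limit of elements $y'=\sum_{n\leq L}r^n\ell_n(y)\in A^\omega$. Since $P_i(\xi y')=P_i(\xi)y'$ for words $\xi$ of length greater than $L$, we have $\|P_i(u_my')-P_i(u_m)y'\|_2\to0$. Replacing $y'$ by $y$ costs at most $(1+\|P_iu_m\|_4)\|y-y'\|_4$, which is uniformly small by Facts \ref{facts}(B). As $y$ commutes with $L^2(A)$, the first limit follows. The second is symmetric.
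\end{proof}

Suppose for the moment that $q_1=q_2=1$. Consider sets $\cV_i$ of non-zero, self-adjoint, homogeneous elements of $A^{ii}$ with
\[
\sum_{v\in\cV_i}E(v^2)=1.
\]
Every non-zero self-adjoint homogeneous element of $A^{ii}$ has a multiple that belongs to such a set. Indeed, extend a small multiple of it to a maximal set with $h:=1-\sum E(v^2)\geq0$. If $h\neq0$, then $q_i=1$ provides a self-adjoint homogeneous $v$ with $h^{1/2}vh^{1/2}\neq0$. A small multiple of this element could be added, a contradiction.

Let $\Pi$ be the projection onto $\cT$. Take $v\in\cV_i$, and $y\in\cH_n^{ii'}$ or $y\in\cH_0$. The product $yv$ is reduced. In the reduction of $v(yv)$, every term lies in $\cH^{ii}$ except the one in which the left factor is cancelled completely. That term lies in $\cH_n^{i'i}$, or in $\cH_0$, respectively. The case $y\in\cH_n^{i'i}$ follows by taking adjoints. Thus
\begin{equation}\label{vyv}
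vyv-\Pi(vyv)\in\cH^{ii}\qquad(y\in\cT).
\end{equation}
Define $\Gamma_iy=\sum_{v\in\cV_i}\Pi(vyv)$ for $y\in\cT$. If $y\in\cH_n^{ii'}$ and $y'\in\cH_n^{i'i}$, or if $y,y'\in\cH_0$, then
\begin{equation}\label{CS}
\langle\Gamma_iy,y'\rangle=\sum_v\langle yv,vy'\rangle,\qquad\sum_v\|yv\|_2^2=\|y\|_2^2,\qquad\sum_v\|vy'\|_2^2=\|y'\|_2^2.
\end{equation}
Hence the series converges, and $\Gamma_i$ is a $*$-preserving, length-preserving contraction of $\cT$. Each choice of $\cV_1,\cV_2$ gives a contraction $\Gamma(y_1,y_2)=(\Gamma_1y_2,\Gamma_2y_1)$ of $\cT\oplus\cT$.

\begin{lemma}\label{fixed}
Suppose that $q_1=q_2=1$ and that there is no non-zero quadratic projection. Then the vectors fixed by all the $\Gamma$'s are exactly the $(c,c)$ with $c\in L^2(A'\cap B^\omega)$.
\end{lemma}
\begin{proof}
These vectors are clearly fixed. Conversely, let $(c_1,c_2)$ be fixed. Taking components and adjoints, we may assume that it lies in $\cH_n^{21}\oplus\cH_n^{12}$ with $n\geq2$, or in $\cH_0\oplus\cH_0$. We have $\|c_1\|_2=\|c_2\|_2$, so \eqref{CS} gives $\sum_{v\in\cV_2}\|c_1v-vc_2\|_2^2=0$, and similarly for $\cV_1$. As the sets are arbitrary,
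\begin{equation}\label{inter}
c_1v=vc_2\quad(v\in A^{22}),\qquad c_2v=vc_1\quad(v\in A^{11}).
\end{equation}
For $b\in B$ we get $[c_i,b]v=0$ for all $v\in\cV_{i'}$, so $[c_i,b]=0$ by \eqref{CS}. Let $E_B$ be the trace-preserving expectation from $L^1(A^\omega)$ onto $L^1(B)$. Then $e_i:=E_B(c_i^*c_i)=E_B(c_ic_i^*)\in L^1(\cZ(B))$.

Suppose $n\geq2$. For $a\in A_2$ and $v,v'\in A_2^\circ$, \eqref{rules} and \eqref{inter} give
\[
\tau\big(v'^*E_B(c_1^*ac_1)v\big)=\langle ac_1v,c_1v'\rangle=\langle avc_2,v'c_2\rangle=\tau(v'^*ave_2).
\]
Hence $(av)^\circ e_2=E_B(c_1^*ac_1)v$. The pair $(c_2^*,c_1^*)$ also satisfies \eqref{inter}. Adding the identities for the two pairs, we get
\[
(av)^\circ e=\beta_0(a)v,\qquad e:=e_1+e_2,\quad\beta_0(a):=E_B(c_1^*ac_1+c_2ac_2^*).
\]
The symmetric identity holds for $A_1$, with the same $e$. Taking $a=1$ shows that $e$ commutes with $A$. Since $\beta_0$ is positive and $\beta_0(1)=e$, the map $e^{-1}\beta_0$ takes values in $B\supp e$. Thus $\supp e$ is quadratic, and $c_1=c_2=0$.

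Suppose $c_1,c_2\in\cH_0$. Then \eqref{inter} holds for $(c_1^*,c_2^*)$ too. So $c_1+c_2$ commutes, and $c:=c_1-c_2$ anticommutes, with $A_1^\circ\cup A_2^\circ$. For $a,v\in A_i^\circ$, the vector $c$ therefore both commutes and anticommutes with $(av)^\circ$. Hence $E_B(c^*c)(av)^\circ=0$. Now $E_B(c^*c)$ is also the expectation of $c^*c$ onto $A$, so it commutes with $A$. Its support is quadratic, with $\beta=0$. Thus $c=0$.
\end{proof}

\begin{proposition}\label{tracial}
Conditions {\rm(a), (b), (c)} hold when $A$ is tracial.
\end{proposition}
\begin{proof}
\emph{Step 1: Condition {\rm(a)} and a reduction.} The first half of (a) is in Lemma \ref{line}. Let $z'\leq z$ be a central projection with $z'q=0$. Then $K=z'L^2(A)$ is the direct sum of $q_1K$ and $q_2K$, and $A_i^\circ q_{i'}K\subseteq q_iK$ by Lemma \ref{convex}. Lemma \ref{boundary} gives $z'=0$. This proves (a).

Assume $z\neq0$. Let $g$ be the smallest projection in $Bq_1q_2$ that is central in $q_1q_2Aq_1q_2$ and dominates $q_1q_2z$. It is convex. By Lemma \ref{perm}(2) we may replace $A$ by $gAg$ and $z$ by $gz$. Then $q_1=q_2=1$, and
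\[
d:=\tfrac12E_{A'\cap B}(z)
\]
is non-singular. By Lemma \ref{line} there is no non-zero quadratic projection. We shall prove:
\begin{itemize}
\item[(b$'$)] $a\mapsto az$ is injective on $A_1$ and on $A_2$;
\item[(c$'$)] for each contraction $x\in(A'\cap A^\omega)z$ there is $b\in B^\omega$ with $dx=bz$.
\end{itemize}
By (b$'$), $E(z)$ is non-singular. So $g=q$ in the original algebra, and (b) follows. From (c$'$) we get $d\,\Xi(x)=0$, and (c) follows.

By Facts \ref{facts}(C) and Lemma \ref{perm}(1), $Az$ contains unitaries $v$ with $\tau(v^*m_{1/2}(v))$ arbitrarily small. Kaplansky's theorem then gives contractions $u_m$ in the $*$-algebra generated by $A_1\cup A_2$ such that, in $L^2$,
\[
\ell_nu_m\to0\ \text{ for each }n,\qquad u_m^*u_m\to z,\qquad u_mu_m^*\to z.
\]
Fix $x$ as in (c$'$), and let $\cY_i$ be the closure of $\cH^{ii}+A^{ii}x$ in $\cH$.

\emph{Step 2: Removing the words of odd length.} Fix $i$, and form the finite sums
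\[
y^{(m)}=\sum_nw_n^*xw_n\in\cH_{\rm fin},\qquad d^{(m)}=\sum_nE(w_n^*w_n)\leq1,\qquad w_n:=\ell_nR_iu_m.
\]
Since $x$ commutes with $A$, we have $y^{(m)}-d^{(m)}x\in A^{ii}x$. If $P_i\xi=0$, then by \eqref{norm}
\[
|\langle y^{(m)},\xi\rangle|\leq\sum_n\|xw_n\|_2\|w_n\xi\|_2\leq\|\xi\|_2.
\]
By symmetry the same bound holds if $R_i\xi=0$. Thus $\|(1-P_iR_i)y^{(m)}\|_2\leq2$.

If $\xi\in\cH_k^{i'i'}$, then $w_n\xi w_n^*\in\cH_{2n+k}$, and its norm is at most $\|w_n\xi\|_2$. Hence
\[
|\langle y^{(m)},\xi\rangle|\leq\sum_n\|\ell_{2n+k}x\|_2\,\|w_n\xi\|_2.
\]
This tends to $0$ as $m\to\infty$, because $(\|w_n\xi\|_2)_n$ stays bounded in $\ell^2$ and tends to $0$ in each coordinate.

Pass to a subsequence along which $(1-P_iR_i)y^{(m)}\to y_i$ and $d^{(m)}\to d_i$ weakly, for both values of $i$. We have shown that
\[
y_i\in\cT,\qquad y_i-d_ix\in\cY_i.
\]
Moreover $d_1+d_2=E(z)$. Also $\ell_0y_i$ is a contraction in $B^\omega$, since the c.p.\ map $\sum_nE^\omega(w_n^*\,\cdot\,w_n)$ is contractive.

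\emph{Step 3: Averaging.} For $v\in\cV_i$ we have $v\cY_{i'}v\subseteq\cY_i$, because $x$ commutes with $v$. For $h\in L^2(B)$ we have $v(hx)v-E(vhv)x\in\cY_i$. Together with \eqref{vyv} this shows, for $y\in\cT$, that
\[
y-hx\in\cY_{i'}\ \Longrightarrow\ \Gamma_iy-\Gamma_i(h)x\in\cY_i.
\]
Consider the closed convex hull of the orbit of $((y_1,y_2),(d_1,d_2))$ under the semigroup generated by the $\Gamma\oplus\Gamma$. Its element of least norm is fixed. It is the orthogonal projection of the initial vector onto the fixed vectors, since a contraction and its adjoint have the same fixed vectors. By Lemma \ref{fixed} it equals $((b,b),(d,d))$, where $b=\frac12E_{A'\cap B^\omega}(\ell_0y_1+\ell_0y_2)$ is bounded. Therefore
\[
y:=b-dx\in\cY_1\cap\cY_2,\qquad y\in A'\cap A^\omega\cap\cH_{\rm fin}.
\]

\emph{Step 4: Proof of {\rm(c$'$)}.} Fix $i$. By Facts \ref{facts}(B) and H\"older's inequality, the functionals
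\[
\phi_m(\xi)=\langle\xi P_{i'}(u_m),P_{i'}(yu_m)\rangle
\]
on $\cH$ are uniformly bounded. They vanish on $\cH^{ii}$. For $v\in A^{ii}$, Lemma \ref{tight} and \eqref{rules} give
\[
\phi_m(vx)=\langle vP_{i'}(xu_m),P_{i'}(yu_m)\rangle+o(1)=o(1).
\]
Hence $\phi_m\to0$ pointwise on $\cY_i$, and in particular $\phi_m(y)\to0$. By Lemma \ref{tight} this means $\|yP_{i'}(u_m)\|_2\to0$. As this holds for both $i$, we get $\|yz\|_2=\lim\|yu_m\|_2=0$. That is, $dx=bz$.

\emph{Step 5: Proof of {\rm(b$'$)}.} Let $a\in A_j$ with $az=0$. Apply a product of $\Gamma$'s to $(d_1,d_2)$. The $j'$th coordinate of the result is a sum of terms $E(w^*d_iw)$, where either $w\in A^{i'j'}$ is homogeneous, or $w=1$ and $i=j'$. Since $(waa^*w^*)^\circ\in A^{i'i'}$,
\[
\tau\big(E(w^*d_iw)E(aa^*)\big)=\lim_m\|R_i(u_m)wa\|_2^2.
\]
The limit is $0$, because $R_i(u_m)(1-z)\to0$ by Lemma \ref{tight}. By Step 3, $\tau(dE(aa^*))=0$. As $d$ is non-singular, $a=0$.
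\end{proof}

\section{Modular Theory and the General Case}

From now on $A$ is arbitrary. Fix a faithful normal state $\varphi=\varphi\circ E$. We use the following results of \cite[Theorem 4.1, Lemma 4.14, Proposition 4.35]{AH}. The modular group $\sigma$ of $\varphi^\omega$, and its integrals against $L^1$-functions, are computed coordinatewise. The asymptotic centralizer $A_\omega$ is the fixed-point algebra of $\sigma$ in $A'\cap A^\omega$.

\begin{proposition}\label{general}
Conditions {\rm(a), (b), (c)} hold for every non-elementary $z$. The projection \eqref{q} is the same for $(A,z)$ and for $(\wt A,z)$.
\end{proposition}
\begin{proof}
Tensoring with a factor changes neither $q_i$ nor $q$. In all the constructions below, $z$ stays non-elementary by Lemma \ref{perm}.

\emph{Step 1: The core.} Put $\widehat A=\wt A\bar\otimes R$, with $R$ the hyperfinite II$_1$ factor. The algebra $\widehat B=\wt B\bar\otimes R$ is of type II. So it has a projection $p$ of finite canonical trace, and partial isometries $v_k\in\widehat Bp$ with $\sum v_kv_k^*=1$. Insert this sum between the letters of reduced words. One sees that $p\widehat Ap$ is the tracial amalgamated free product of the $p\widehat A_ip$, and that its projections $q_i,q$ are those of $\widehat A$ multiplied by $p$. One also sees that convexity passes from $p\widehat Ap$ to $\widehat A$.

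Proposition \ref{tracial} applies to $p\widehat Ap$. Each remaining assertion in (a), (b), (c) says that certain elements commuting with $\widehat B$ vanish; for injectivity, take the unit of the kernel. Such an element vanishes once its product with $p$ does. Hence (a), (b), (c) hold for $\widehat A$, and therefore for $\wt A$.

\emph{Step 2: Descent from the core.} The projections $\wt q_i$ of $\wt A$ are fixed by the dual action, so they lie in $\cZ(B)$. We have $\wt q_i\leq q_i$, because $\wt A^{ii}$ lies in the weakly closed span of $A^{ii}\wt B$. By Lemma \ref{convex} for $\wt A$, the projection $e=(q_i-\wt q_i)\wt q_{i'}\leq q_i$ satisfies $eA^{ii}e=0$, so $e=0$. Hence
\[
q_i-\wt q_i\leq(1-\wt q_1)(1-\wt q_2)\leq1-z.
\]
Thus $A$ and $\wt A$ have the same $q$, and (a), (b) pass to $A$.

Next recall that $A_\omega\subseteq\wt A'\cap\wt A^\omega$. Indeed, if $(x_n)$ is centralizing, then $\sigma^\varphi_t(x_n)-x_n\to0$ $*$-strongly, locally uniformly in $t$. On the separating family of vectors $\xi_\varphi\otimes f\in L^2(A)\otimes L^2(\mathbf R)$, the operators $x_n\in\wt A$ and $Jx_n^*J\otimes1\in\wt A'$ therefore agree asymptotically. So $(x_n)$ defines an element of $\wt A^\omega$, and it commutes with the generators of $\wt A$. It follows that $\Xi$ vanishes on $A_\omega$. This holds for every $A$ and every $\omega$.

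\emph{Step 3: From $A_\omega$ to $A'\cap A^\omega$.} The map $\Xi$ is normal and commutes with $\sigma$. So it suffices to treat a contraction $x\in A'\cap A^\omega$ with $\sigma$-spectrum in $[-L,L]$, $L\in\mathbb N$. Let $F_k\geq0$ be the Fej\'er kernel with Fourier transform $\max(1-k|s|,0)$. Put
\[
x_{k,j}=\int F_k(t)e^{-\sqrt{-1}\,jt/k}\sigma_t(x)\,dt,\qquad X_k=\sum_{j,l=0}^{3Lk}x_{k,j-l}\otimes e_{jl}.
\]
The map $x\mapsto X_k$ is unital and c.p., so $\|X_k\|\leq1$. Let $\psi_k$ be the state on $M_{3Lk+1}(\mathbf C)$ with density proportional to $\diag(e^{-l/k})$. Then $X_k$ has modular spectrum in $[-1/k,1/k]$ for $\varphi^\omega\otimes\psi_k$.

We have $x_{k,j}=0$ for $|j|>Lk$. So each column with $Lk\leq l\leq2Lk$ contains all the non-zero $x_{k,j}$. These columns have total $\psi_k$-weight at least $e^{-2L}/3$. Since $\sum_j\max(1-|ks-j|,0)^2\geq1/2$, we get
\begin{equation}\label{lower}
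\|(\Xi\otimes\mathrm{Id})(X_k)\|^2_{\varphi^\omega\otimes\psi_k}\geq\tfrac16e^{-2L}\|\Xi(x)\|^2_{\varphi^\omega}.
\end{equation}

Let $(Q,\psi)=\bigotimes_k(M_{3Lk+1}(\mathbf C),\psi_k)$, a factor. Represent $x$ by contractions $x_n$. Define $X_{k,n}\in A\bar\otimes Q$ from $x_n$ by the same formulas, using the $k$th tensor component. Consider the free ultrafilter $\lim_{k\to\omega}\lim_{n\to\omega}$ on the countable set $\mathbb N^2$. Along it, $(X_{k,n})$ asymptotically commutes with $\varphi\otimes\psi$, with $A$, and with each tensor component. Hence it is centralizing. By Step 2 for $A\bar\otimes Q$, the left-hand side of \eqref{lower} tends to $0$ along $\omega$. Thus $\Xi(x)=0$.
\end{proof}

\begin{theorem}\label{AFP}
Let $A=A_1\bigstar_BA_2$ be arbitrary, let $z$ be non-elementary, and let $q$ be as in \eqref{q}. The relation $xq=bz$ defines isomorphisms $x\leftrightarrow b$
\begin{gather*}
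(A'\cap A^\omega)z\cong B^\omega q\cap(qA_1q)'\cap(qA_2q)',\\
\cZ(A)z\cong Bq\cap(qA_1q)'\cap(qA_2q)'.
\end{gather*}
The same holds for $\wt A=\wt A_1\bigstar_{\wt B}\wt A_2$, with the same $z$ and $q$.
\end{theorem}
\begin{proof}
By (a), $x\mapsto xq$ is an isomorphism from $(A'\cap A^\omega)z$ onto $((qAq)'\cap qA^\omega q)z$. The normal homomorphism $b\mapsto bz$ is injective on $B^\omega q$, since $E^\omega(bz)=bE(z)$. Its range is weakly closed. By (c) the range contains $xqE(z)$, hence $xq\,1_{[\varepsilon,1]}(E(z))$ for all $\varepsilon>0$, and hence $xq$.

Write $xq=bz$. For $a\in qA_iq$ we have $[b,a]z=0$, and applying $E_{A_i}^\omega$ gives $[b,a]E_{A_i}(z)=0$. By (b) the support of $qE_{A_i}(z)$ is $q$, so $[b,a]=0$. Conversely, if $b\in B^\omega q$ commutes with both $qA_iq$, then it commutes with $qAq$ by convexity. This proves the first isomorphism. The second follows by applying the weak limit map $A^\omega\to A$ to $xq=bz$. The last assertion follows from Lemma \ref{perm}(3) and Proposition \ref{general}.
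\end{proof}

\section{Factoriality and Central Sequences of HNN Extensions}

Let $M=N\bigstar_D\theta$, with stable unitary $u$. By \cite[Proposition 3.1]{U08}, $A=M\otimes M_2(\mathbf C)$ is the amalgamated free product with
\begin{equation}\label{matrix}
B=\begin{bmatrix}D&0\\0&\theta(D)\end{bmatrix},\quad A_1=N\otimes M_2(\mathbf C),\quad A_2=B+B\mathbf w,\quad\mathbf w=\begin{bmatrix}0&u\\u^*&0\end{bmatrix}.
\end{equation}
Here $E_1=\diag(E^N_D,E^N_{\theta(D)})$ and $A_2^\circ=B\mathbf w$.

\begin{theorem}\label{HNN}
Let $M=N\bigstar_D\theta$ be arbitrary, and let $M(1-z)$ be its largest direct summand that is amenable relative to $N$. The projection \eqref{q} associated with \eqref{matrix} and $z\otimes1$ has the form $\mathbf q=\diag(q,\theta(q))$ with $q\in\cZ(D)$. The relation $yq=xz$ defines isomorphisms $y\leftrightarrow x$
\begin{align*}
\cZ(M)z&\cong\{x\in Dq:\diag(x,\theta(x))\in(\mathbf qM_2(N)\mathbf q)'\},\\
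(M'\cap M^\omega)z&\cong\{x\in D^\omega q:\diag(x,\theta^\omega(x))\in(\mathbf qM_2(N)\mathbf q)'\},\\
\cZ(\wt M)z&\cong\{x\in\wt Dq:\diag(x,\wt\theta(x))\in(\mathbf qM_2(\wt N)\mathbf q)'\}.
\end{align*}
The last one intertwines the dual actions. If $z=q=1$, these are the formulas \eqref{Ueda}.
\end{theorem}
\begin{proof}
We have $\langle A,A_1\rangle=\langle M,N\rangle\otimes M_2(\mathbf C)$, so $z_1=1-z$. The unitary $U=\diag(1,u)$ conjugates $A_2$ into $A_1$. Hence conjugation by $JU^*J\in A'$ embeds $\langle A,A_1\rangle$ into $\langle A,A_2\rangle$, and $z_2\leq z_1$. Thus $z$ is non-elementary.

We have $A^{22}=B\mathbf w+\mathbf wA^{11}\mathbf w$, and $B\mathbf w$ is off-diagonal. Hence $q_2=\mathbf wq_1\mathbf w$. As $E$ commutes with $\mathrm{Ad}\,\mathbf w$, the element $E(z)$ commutes with $\mathbf w$. So $\mathbf q$ commutes with $\mathbf w$. The elements of $B^\omega$ that commute with $\mathbf w$ are exactly the $\diag(x,\theta^\omega(x))$. The analogous statement holds for $\wt B$ by \cite[Theorem 4.5]{U05}. Now apply Theorem \ref{AFP}.
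\end{proof}

\begin{corollary}
Suppose $z\neq0$. If $D$ is a factor, a factor of type {\rm III}$_1$, or satisfies $D'\cap D^\omega=\mathbf C1$, then $Mz$ has the same property.
\end{corollary}
\begin{proof}
The three right-hand sides in Theorem \ref{HNN} lie in $\cZ(D)$, $D'\cap D^\omega$ and $\cZ(\wt D)$, respectively.
\end{proof}

We turn to conditions on the initial data that force $z=q=1$. For any amalgamated free product, call a pair of c.p.\ $A_i$-bimodule maps $\Psi_i:\langle A_i,B\rangle\to A_i$ \emph{balanced} if
\[
E(\Psi_i(1-e_B))\leq E(\Psi_{i'}(e_B)),\qquad i=1,2.
\]
The use of such maps, and of the representations $\pi_i$ below, follows Boutonnet and Houdayer. By their result \cite[Theorem 2]{BH}, $A_i\npreceq_{A_i}B$ holds if and only if every c.p.\ $A_i$-bimodule map $\langle A_i,B\rangle\to A_i$ vanishes at $e_B$.

\begin{proposition}\label{balanced}
If $\Psi_1(e_B)=\Psi_2(e_B)=0$ for every balanced pair, then $z=1$ is non-elementary and $q=1$.
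\end{proposition}
\begin{proof}
Let $F_i$ be a projection on $L^2(A)$ that commutes with $B$ and satisfies $F_iA_i^\circ F_i=0$. Then $[A_iF_iL^2(A)]\cong L^2(A_i)\otimes_BF_iL^2(A)$. So there is a normal representation $\pi_i$ of $\langle A_i,B\rangle$ with $\pi_i(ae_Ba')=aF_ia'$. The range of $\pi_i(1-e_B)$ is $[A_i^\circ F_iL^2(A)]$.

Let $\Phi:\langle A,A_1\rangle\to A$ be a c.p.\ bimodule map. Take $F_1=P_2$ and $F_2=1-P_2$, which lie in $\langle A,A_1\rangle$. Since $\pi_i(1-e_B)\leq F_{i'}$, the maps $E_{A_i}\circ\Phi\circ\pi_i$ form a balanced pair. Hence $\Phi(1)=\Phi(F_1)+\Phi(F_2)=0$. So $z_1=0$, and by symmetry $z_2=0$.

Next take $F_i=1-q_i$. We have $F_1F_2=0$ by (a), and $(1-F_{i'})A_i^\circ F_i=0$ by Lemma \ref{convex}. Thus $(\pi_1,\pi_2)$ itself is a balanced pair, and $F_1=F_2=0$.
\end{proof}

\begin{lemma}\label{nontriv}
Let $B\subseteq A_i$ be entirely non-trivial, and let $\Psi:\langle A_i,B\rangle\to A_i$ be a c.p.\ bimodule map with $\Psi(1-e_B)=0$. Then $\Psi=0$.
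\end{lemma}
\begin{proof}
Put $f=\supp\Psi(e_B)\in B'\cap A_i$. For $a\in A_i^\circ$ we have $ae_Ba^*\leq\|a\|^2(1-e_B)$, so $af=0$. Hence $af=E(a)f=faf$ for all $a\in A_i$. So $f$ is central and $A_if=Bf$. Taking $a=f$ gives $f\leq E(f)$, whence $f=E(f)\in B$ by faithfulness. Thus $f=0$.
\end{proof}

\begin{corollary}\label{HIcor}
Suppose that $A_1\npreceq_{A_1}B$ and that $B\subseteq A_2$ is entirely non-trivial. Then $A'\cap A^\omega\subseteq B^\omega$, $\wt A'\cap\wt A^\omega\subseteq\wt B^\omega$ and $\cZ(\wt A)\subseteq\wt B$.
\end{corollary}
\begin{proof}
A balanced pair has $\Psi_1(e_B)=0$. Hence $\Psi_2(1-e_B)=0$, and so $\Psi_2=0$. Apply Proposition \ref{balanced} and Theorem \ref{AFP}.
\end{proof}

\begin{corollary}\label{explicit}
Suppose that $D\subseteq N$ and $\theta(D)\subseteq N$ are entirely non-trivial, and that one of the following holds:
\begin{itemize}
\item[(i)] for some faithful normal state $\varphi$ on $D$, the states $\varphi\circ E^N_D$ and $\varphi\circ\theta^{-1}\circ E^N_{\theta(D)}$ agree on $\cZ(N)$;
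\item[(ii)] $N\npreceq_ND$ or $N\npreceq_N\theta(D)$.
\end{itemize}
Then $z=q=1$, and \eqref{Ueda} holds. In particular, if $N$ is a factor and $D\neq N\neq\theta(D)$, then $M$ is a factor, $M'\cap M^\omega\subseteq N'\cap N^\omega$, and the flow of weights of $M$ is a quotient of that of $N$.
\end{corollary}
\begin{proof}
Put $D_1=D$, $D_2=\theta(D)$, $G_1=E^N_D$ and $G_2=\theta^{-1}\circ E^N_{\theta(D)}$. Let $(\Psi_1,\Psi_2)$ be a balanced pair for \eqref{matrix}. In $\langle A_2,B\rangle$ we have $1-e_B=\mathbf we_B\mathbf w$. Hence
\begin{equation}\label{flip}
E(\Psi_1(1-e_B))\leq E(\Psi_2(e_B))\leq\mathbf wE(\Psi_1(e_B))\mathbf w.
\end{equation}
Splitting $L^2(A_1)$ into its two columns gives
\[
\langle A_1,B\rangle=\big(\langle N,D_1\rangle\oplus\langle N,D_2\rangle\big)\otimes M_2(\mathbf C),\qquad e_B=\diag(e_{D_1}\oplus0,\,0\oplus e_{D_2}).
\]
So $\Psi_1=(\Lambda_1+\Lambda_2)\otimes\mathrm{Id}$, with c.p.\ $N$-bimodule maps $\Lambda_k:\langle N,D_k\rangle\to N$. Put $h_k=\Lambda_k(e_{D_k})$ and $c_k=\Lambda_k(1)\in\cZ(N)$, so that $h_k\leq c_k$. Then \eqref{flip} gives
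\[
G_k(c_1+c_2)\leq G_1(h_1)+G_2(h_2),\qquad k=1,2.
\]
In case (i), applying $\varphi$ gives $\sum_k\varphi(G_k(c_k-h_k))\leq0$. So $c_k=h_k$, and $\Lambda_k=0$ by Lemma \ref{nontriv}. In case (ii), $h_{k'}=0$ for some $k$. The $k$th inequality then gives $c_k=h_k$, and again $\Lambda_k=0$. In both cases $\Psi_1(e_B)=0$, and then $\Psi_2(e_B)=0$ by \eqref{flip}. Apply Proposition \ref{balanced} and Theorem \ref{HNN}.

If $N$ is a factor, then (i) is automatic, and every proper subalgebra is entirely non-trivial in $N$.
\end{proof}

\begin{remark}
The hypothesis of \cite[Corollary 5.3]{U05} is a special case of (ii). Its unitaries $v$ and $v_\theta$ have zero expectations onto $D$ and $\theta(D)$, so both inclusions are entirely non-trivial. Moreover $\sum_nv^n\Lambda(e_D)v^{-n}\leq\Lambda(1)$ for every c.p.\ bimodule map $\Lambda:\langle N,D\rangle\to N$. Applying the state centralized by $v$ gives $\Lambda(e_D)=0$.
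\end{remark}

\section{Two Concrete Settings}

\subsection{Common Setting}
The group $\Sigma=\langle a,b,c,t\mid bc=cb,\ bt=tb\rangle$ is the HNN extension of $G=\langle a,b,c\rangle$ over $H=\langle b\rangle$, with stable letter $t$. Let $\Lambda\leq\Sigma$ be a subgroup, and put $X=\Sigma/\Lambda$. By the characterization \cite[Theorem 3.3]{U05},
\[
M=\ell^\infty(X)\rtimes\Sigma\cong B(\ell^2(X))\bar\otimes L(\Lambda)
\]
is an HNN extension of $N=\ell^\infty(X)\rtimes G$ over $D=\theta(D)=\ell^\infty(X)\rtimes H$. The inclusion $D\subseteq N$ is entirely non-trivial, because the unitary $\lambda(a)$ has zero expectation. Each $g$ in the center of $\Lambda$ gives a central unitary of $M$,
\[
y_g=\sum_{s\Lambda\in X}1_{\{s\Lambda\}}\,\lambda(sgs^{-1}).
\]

\subsection{The Projection $z$ Cannot Be Omitted}
Take $\Lambda=\langle t\rangle$. Then $M$ is amenable, so $z=0$. No conjugate of $t$ lies in $G$, so $E^M_N(y_t)=0$. Hence $y_tp\notin N$ for every non-zero projection $p\in D$. Thus \eqref{Ueda} fails, and no choice of $q$ extends Theorem \ref{HNN} to $M(1-z)$.

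\subsection{The Projection $q$ Cannot Be Omitted}
Take $\Lambda=\langle b,c,t\rangle$. Suppose there were a non-zero c.p.\ bimodule map $\langle M,N\rangle\to M$. Restrict it to $\ell^\infty(\Sigma/G)$, compress by $1_{\{\Lambda\}}$, and apply the trace of $L(\Lambda)$. After normalization this is a $\Lambda$-invariant mean on $\Sigma/G$. But by Britton's lemma the free group $\langle t,ctc^{-1}\rangle\leq\Lambda$ acts freely on $\Sigma/G$, so no such mean exists. Hence $z=1$. On the other hand $y_b\notin D$, because $aba^{-1}\notin H$. Therefore \eqref{Ueda} fails even though $z=1$, and Theorem \ref{HNN} holds here with $q\neq1$.

\begin{thebibliography}{99}

\bibitem{AH} H.~Ando and U.~Haagerup, {\it Ultraproducts of von Neumann algebras}, J.~Funct.~Anal., {\bf 266} (2014), 6842--6913.

\bibitem{BH} R.~Boutonnet and C.~Houdayer, {\it Amenable absorption in amalgamated free product von Neumann algebras}, Kyoto J.~Math., {\bf 58} (2018); arXiv:1606.00808.

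\bibitem{DTW} B.~Duchesne, R.~Tucker-Drob and P.~Wesolek, {\it CAT(0) cube complexes and inner amenability}, Groups Geom.~Dyn., {\bf 15} (2021).

\bibitem{G26} A.~Garcia Guinto, F.~E.~Giritlioglu, R.~Kumar R., Y.~Lee and B.~Nelson, {\it Irreducibility and weak spectral gap in free product von Neumann algebras}, arXiv:2608.21270.

\bibitem{Ha} K.~Hasegawa, {\it Bass--Serre trees of amalgamated free product $C^*$-algebras}, arXiv:1609.08837.

\bibitem{HoIo} C.~Houdayer and A.~Ioana, {\it Asymptotic freeness in tracial ultraproducts}, arXiv:2309.15029.

\bibitem{HI} C.~Houdayer and Y.~Isono, {\it Factoriality, Connes' type III invariants and fullness of amalgamated free product von Neumann algebras}, Proc.~Roy.~Soc.~Edinburgh Sect.~A, {\bf 150} (2020); arXiv:1712.01747.

\bibitem{Io} A.~Ioana, {\it Cartan subalgebras of amalgamated free product II$_1$ factors}, Ann.~Sci.~\'Ec.~Norm.~Sup\'er., {\bf 48} (2015), 71--130.

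\bibitem{IPP} A.~Ioana, J.~Peterson and S.~Popa, {\it Amalgamated free products of weakly rigid factors and calculation of their symmetry groups}, Acta Math., {\bf 200} (2008), 85--153.

\bibitem{MR} T.~Mei and \'E.~Ricard, {\it Free Hilbert transforms}, Duke Math.~J., {\bf 166} (2017), 2153--2182.

\bibitem{OP} N.~Ozawa and S.~Popa, {\it On a class of II$_1$ factors with at most one Cartan subalgebra}, Ann.~Math., {\bf 172} (2010), 713--749.

\bibitem{PV} S.~Popa and S.~Vaes, {\it Group measure space decomposition of II$_1$ factors and $W^*$-superrigidity}, Invent.~Math., {\bf 182} (2010), 371--417.

\bibitem{Po} G.~Popescu, {\it Poisson transforms on some $C^*$-algebras generated by isometries}, J.~Funct.~Anal., {\bf 161} (1999), 27--61.

\bibitem{RX} \'E.~Ricard and Q.~Xu, {\it Khintchine type inequalities for reduced free products and applications}, J.~reine angew.~Math., {\bf 599} (2006), 27--59.

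\bibitem{TT} A.~Tserunyan and R.~Tucker-Drob, {\it The Radon--Nikodym topography of acyclic measured graphs}, preprint.

\bibitem{U99} Y.~Ueda, {\it Amalgamated free product over Cartan subalgebra}, Pacific J.~Math., {\bf 191} (1999), 359--392.

\bibitem{U05} Y.~Ueda, {\it HNN extensions of von Neumann algebras}, J.~Funct.~Anal., {\bf 225} (2005), 383--426.

\bibitem{U08} Y.~Ueda, {\it Remarks on HNN extensions in operator algebras}, Illinois J.~Math., {\bf 52} (2008), 705--725.

\bibitem{U11} Y.~Ueda, {\it Factoriality, type classification and fullness for free product von Neumann algebras}, Adv.~Math., {\bf 228} (2011), 2647--2671.

\bibitem{U13} Y.~Ueda, {\it Some analysis on amalgamated free products of von Neumann algebras in non-tracial setting}, arXiv:1203.1806.

\end{thebibliography}
\end{document}
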